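\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{VANISHING POLYHEDRA AND THE GENUS OF A VANISHING CYCLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Milnor fiber with the homotopy type of the $2$-sphere need not admit a sphere as vanishing polyhedron. For smoothings of cyclic quotient singularities we determine exactly when it does. We bound the least genus of a polyhedral surface representing the vanishing cycle in terms of a numerical semigroup, and we show that every genus occurs. For arbitrary normal surface singularities, this genus is bounded below in terms of the rank one reflexive modules on the total space. We also prove a conjecture of L\^e and Menegon on polar curves.
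\end{abstract}

\maketitle

\section*{Introduction}

Let $f:(X,0)\to(\bC,0)$ be a holomorphic function with an isolated singularity on a reduced equidimensional space $X\subset\bC^N$. Denote by $X_t$ its compact Milnor fiber and by $X_0$ its special fiber. L\^e and Menegon \cite{LM} proved that $X_t$ is a regular neighborhood of a polyhedron $P_t$ of real dimension $\dim_\bC X_t$, and that $X_0$ is obtained by collapsing $P_t$ to a point. This had been conjectured by Thom for smooth $X$. We call any such $P_t$ a {\it vanishing polyhedron}.

\medskip
When $X$ is smooth, one can take $P_t$ to be a bouquet of spheres, one for each vanishing cycle. This follows from Theorem 6.6 of Milnor's book \cite{Mi} if $\dim_\bC X_t\neq2$, and from a theorem of L\^e and Perron \cite{LP} if $\dim_\bC X_t=2$. Milnor's argument also applies when $X$ is singular, provided that $X_t$ is smooth of dimension $d\geq3$ and has the homotopy type of a bouquet of $d$-spheres. So the remaining question for smooth Milnor fibers is whether, in dimension two, a homotopy bouquet is always a geometric one. We show that this fails already for one vanishing cycle, and we measure the failure.

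\medskip
Suppose that $f$ is a {\it smoothing} of a normal surface singularity $X_0$, so that $X_t$ is a smooth $4$-manifold. Polyhedra in $X_t$ are taken with respect to its underlying PL structure. A {\it polyhedral surface} is a subpolyhedron of the interior of $X_t$ which is a closed connected oriented surface. It need not be locally flat. If $X_t$ has the integral homology of $S^2$, let $e$ be a generator of $H_2(X_t;\bZ)$ and set:
$$g(f):=\text{the least genus of a polyhedral surface representing }e.$$
A polyhedral surface contained in a vanishing polyhedron is a primitive cycle of top dimension there, so it represents $\pm e$. Hence no vanishing polyhedron contains one of genus less than $g(f)$.

\medskip
Now let $X_0$ be a cyclic quotient singularity other than $A_1$, and suppose that $X_t$ is homotopy equivalent to $S^2$. As we recall in section \ref{s:smooth}, the theory of Koll\'ar and Shepherd-Barron attaches to $f$ a triple $(p,q,\delta)$ of pairwise coprime positive integers, which we call its {\it type}. All such triples occur, and:
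$$X_0=\tfrac1n(p^2,q^2),\qquad n:=p^2+q^2+\delta pq.$$
Let $\kappa$ be the conductor of the semigroup generated by $p$, $q$ and $\delta$. That is, $\kappa$ is the least integer $\geq 0$ such that every integer $\geq\kappa$ lies in this semigroup. Our main result is the following:

\begin{theo}\label{t:main}
Let $f$ be a smoothing of type $(p,q,\delta)$.
\begin{itemize}
\item[$(i)$] If $a$ and $b$ are any two of the numbers $p,q,\delta$, then:
$$\kappa\leq 2g(f)\leq(a-1)(b-1).$$
Both are equalities if the third number lies in the semigroup generated by $a$ and $b$.
\item[$(ii)$] There is a vanishing polyhedron homeomorphic to $S^2$ if and only if one of $p,q,\delta$ is equal to $1$.
\end{itemize}
\end{theo}

Taking the type $(2,2g+1,2g+3)$, we get:

\begin{cor}
For every $g\geq0$ there is a smoothing $f$ of a quotient singularity whose Milnor fiber is homotopy equivalent to $S^2$ and such that $g(f)=g$.
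\end{cor}

For instance, $\frac1{43}(1,13)$ has a smoothing with simply connected Milnor fiber whose vanishing cycle is a polyhedral torus, but not a polyhedral sphere.

\medskip
The lower bound has an algebraic counterpart for every normal surface singularity. If $X_t$ has the homology of $S^2$, the formula $\mu_0+\mu_+=2p_g$ (see \cite{St}) shows that $X_0$ is rational and that $e^2<0$. For a rank one reflexive $\cO_X$-module $M$ set:
$$m(M):=\big|\langle 2c_1(M)-c_1(\omega_X),e\rangle\big|,$$
and let $\lambda(M)$ be the colength of $M/fM$ in its reflexive hull on $X_0$. So $\lambda(M)=0$ if and only if $M$ is Cohen--Macaulay.

\begin{theo}\label{t:cm}
Let $f$ be a smoothing of a normal surface singularity whose Milnor fiber has the integral homology of $S^2$. Let $M$ and $M'$ be rank one reflexive $\cO_X$-modules with $2\leq m(M)\leq m(M')\leq -e^2$. If $\lambda(M)>\lambda(M')$, then:
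$$4g(f)>m(M')-m(M).$$
\end{theo}

We also settle the conjecture stated in section 4.1 of \cite{LM}. Here $X$ has any dimension and $f$ need not have an isolated singularity.

\begin{theo}\label{t:polar}
Fix a Whitney stratification of $X$. For $\ell$ in a non-empty Zariski open set of linear forms, the map $(\ell,f)$ induces a bijection from the polar curve $\Gamma_\ell$ onto the polar discriminant $\Delta_\ell$.
\end{theo}

The first $4$-manifolds homotopy equivalent to $S^2$ without a polyhedral spherical spine were built by Levine and Lidman \cite{LL}, and others were found in \cite{HP}. We follow \cite{LL} in using the correction terms of Ozsv\'ath and Szab\'o: the genus zero case of our Proposition \ref{p:a} is contained in their obstruction, and it is close to Greene's changemaker condition \cite{Gr}. Lens spaces that bound simply connected manifolds with $b_2=1$, but no trace of a knot surgery, are studied in \cite{JPP}. Correction terms were applied to singular surfaces of positive genus in \cite{BCG} and \cite{BHL}, and unbounded polyhedral genus was found for knots in boundaries of homology balls in \cite{HSZ}.

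\medskip
Our obstruction is limited to Milnor number one. Also, Theorem \ref{t:main} does not in general determine $g(f)$ when the semigroup needs all three generators.

\medskip
Section \ref{s:polar}, which is independent of the rest, contains the proof of Theorem \ref{t:polar}. In section \ref{s:smooth} we describe the smoothings of type $(p,q,\delta)$ and construct the surfaces that give the upper bound. In section \ref{s:main} we deduce Theorems \ref{t:main} and \ref{t:cm} from three propositions, which are proved in section \ref{s:props}. An inequality used there (Lemma \ref{l:adj}) is proved in section \ref{s:adj}.

\section{Polar curves}\label{s:polar}

Take a representative of $X$ with finitely many strata $S_\alpha$, such that $f$ is a submersion on each $S_\alpha\setminus f^{-1}(0)$. Recall that $\Gamma_\ell$ is the closure of the union of the critical loci of $(\ell,f)$ on these manifolds, and that $\Delta_\ell$ is its image. The proof below is a relative version of the classical reflexivity argument for Lefschetz pencils (see \cite{Ka}).

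\begin{proof}[Proof of Theorem \ref{t:polar}]
Let $\bP$ be the projective space of linear forms on $\bC^N$. Consider the pairs $(z,[\ell])$ such that $z\in S_\alpha\setminus f^{-1}(0)$ and $\ell$ vanishes on the tangent space at $z$ of $S_\alpha\cap f^{-1}(f(z))$. They form a manifold $\cC_\alpha$, which is empty or of dimension $N$. Its closure in $X\times\bP$ is a relative conormal space, so it is analytic. Let $\cC$ be the union of these closures.

\medskip
The set $\cC\cap\{f=0\}$ has dimension at most $N-1$. So its components other than $\{0\}\times\bP$ meet $\{0\}\times\bP$ in a proper algebraic subset. Let $\Omega\subset\bP$ be the complement of that subset. For $[\ell]\in\Omega$ the map:
$$\cC\to\bC\times\bP,\qquad (z,[\ell'])\mapsto(f(z),[\ell'])$$
is finite near $(0,[\ell])$. In particular, the germ $\Gamma_\ell$ meets $f^{-1}(0)$ at most at $0$.

\medskip
Now consider the analytic set of triples $(z,z',[\ell])$ such that $(z,[\ell])$ and $(z',[\ell])$ lie in $\cC$, $f(z)=f(z')$ and $\ell(z)=\ell(z')$. Let $\cZ$ be the union of its irreducible components that are contained neither in $\{z=z'\}$ nor in $\{f(z)=0\}$. We claim that $\dim\cZ<N$ at every point of $\{(0,0)\}\times\Omega$.

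\medskip
Otherwise, by finiteness, some component has dimension $N$ and is generically a local isomorphism over $\bC\times\bP$. Each of its two projections to $\cC$ lands generically in one of the $\cC_\alpha$. So on an open set of pairs $(t,\ell)$ we get holomorphic maps $z(t,\ell)\neq z'(t,\ell)$ with $\ell(z)=\ell(z')$, each of which is a critical point of $\ell$ on the intersection of a fixed stratum with $f^{-1}(t)$. Differentiate in the direction of a linear form $\ell_1$, keeping $t$ fixed. The derivative $\dot z$ is tangent to that intersection, so the derivative of $\ell(z)$ is:
$$\ell_1(z)+\ell(\dot z)=\ell_1(z).$$
The same holds for $z'$. Hence $\ell_1(z)=\ell_1(z')$ for every $\ell_1$, which is a contradiction.

\medskip
It follows that $\cZ\cap\{f(z)=0\}$ has dimension at most $N-2$ along $\{(0,0)\}\times\Omega$. So the set of $[\ell]$ with $(0,0,[\ell])\in\cZ$ is a proper algebraic subset of $\bP$. For $[\ell]\in\Omega$ outside this subset, $(\ell,f)$ is injective on the germ $\Gamma_\ell$.
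\end{proof}

\section{Smoothings with Milnor number one}\label{s:smooth}

\subsection{First step: defining the type}
\ \\

Let $f$ be a smoothing of a cyclic quotient singularity $X_0$. By Theorem 3.9 of \cite{KSB}, in the form given in \cite{BC}, after a finite base change $f$ is the blow-down of a $\bQ$-Gorenstein smoothing of a toric partial resolution $Y\to X_0$. Here $K_Y$ is nef, and $Y$ has only Wahl singularities, that is, singularities $\frac1{p^2}(1,pk-1)$ with $k$ prime to $p$. So $X_t$ is obtained from $Y$ by replacing a conic neighborhood of each singular point by a rational homology ball. In particular, $b_2(X_t)$ is the number of exceptional curves of $Y$.

\medskip
Suppose that $b_2(X_t)=1$, and let $C$ be the exceptional curve (see \cite{HTU} and \cite{EU} for these surfaces). The fan of $Y$, in a lattice $\Lambda\cong\bZ^2$, has three rays. Denote their primitive generators by $\rho_1,\rho_0,\rho_2$, where $\rho_0$ corresponds to $C$. A cone defines a Wahl singularity of index $p$ when its generators span a segment of lattice length $p$ at lattice distance $p$ from the origin; we allow $p=1$ for a smooth point. So there are integers $p,q\geq1$ and primitive vectors $v_0,v_1,v_2$ with:
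$$\rho_0=v_0,\quad \rho_1=v_0+pv_1,\quad \rho_2=v_0+qv_2,\quad \det(v_1,v_0)=p,\quad\det(v_0,v_2)=q.$$
Set $\delta:=\det(v_1,v_2)$ and $n:=\det(\rho_1,\rho_2)=p^2+q^2+\delta pq$. Then:
\begin{equation}\label{e:fan}
\delta v_0=qv_1+pv_2,\qquad n\rho_0=q^2\rho_1+p^2\rho_2,
\end{equation}
and the toric intersection formulas give:
$$C^2=-\frac{n}{p^2q^2},\qquad K_Y\cdot C=\frac{\delta}{pq}.$$
Hence $\delta\geq0$.

\medskip
We will see in Lemma \ref{l:handles} that $X_t$ is homotopy equivalent to $S^2$ exactly when $\gcd(p,q)=1$. In that case \eqref{e:fan} shows that $p,q,\delta$ are pairwise coprime and that $X_0=\frac1n(p^2,q^2)$. Then $\delta=0$ forces $p=q=1$, which is the singularity $A_1$. Moreover $e^2=-n$, since the intersection form is negative and $H_1(\partial X_t;\bZ)$ has order $n$.

\medskip
Conversely, let $p,q,\delta$ be pairwise coprime positive integers. Let $\Lambda$ be generated by $v_0,v_1,v_2$ with the single relation $\delta v_0=qv_1+pv_2$. The $v_i$ are primitive, and they have the determinants above for a suitable orientation. The formulas for the $\rho_i$ define a toric surface $Y$ with at most Wahl singularities and with $K_Y\cdot C>0$. By Theorem 3.9 of \cite{KSB}, it gives a smoothing of type $(p,q,\delta)$.

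\subsection{Second step: decomposing the Milnor fiber}

\begin{lemma}\label{l:handles}
Let $a$ and $b$ be any two of $p,q,\delta$. Then $X_t$ is obtained from the $4$-ball by attaching one $1$-handle and two $2$-handles $h$ and $h'$. The attaching circle of $h$ crosses the $1$-handle $a$ times, always in the same direction, and that of $h'$ does so $b$ times. In particular, $\pi_1(X_t)=\bZ/\gcd(p,q)$.
\end{lemma}

\begin{proof}
By \cite{Sy} (see section 2.2 of \cite{EU}), the manifold $X_t$ has an almost toric fibration, obtained from the moment map of $Y$ by a nodal trade at each of the two vertices. Topologically its base is a half-disk. The fibers over the diameter are circles, and the others are tori with first homology $\Lambda$, except for two nodal fibers whose vanishing cycles are $v_1$ and $v_2$. The class that collapses over the edge of $C$ is $v_0$.

\medskip
The preimage of a small half-disk centered on that edge is $V\times[0,1]$, where $V$ is a solid torus with meridian $v_0$. Enlarging the half-disk so as to include the two nodes, we see that $X_t$ is obtained by attaching $2$-handles $h_1$ and $h_2$ along curves of classes $v_1$ and $v_2$, lying in two different tori $\partial V\times\{s\}$.

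\medskip
Let $T$ be the torus $\partial V$ with a small disk removed. Then $V$ is obtained from $T\times[0,1]$ by attaching a $3$-dimensional $2$-handle along $v_0$. Therefore:
$$X_t=(T\times D^2)\cup h_0\cup h_1\cup h_2,$$
where the $h_i$ are attached along simple closed curves of classes $v_i$ in three different pages $T\times\{\theta_i\}$.

\medskip
Fix $i$, and write $T$ as a disk with two bands, such that the curve $v_i$ crosses the first band once and avoids the second. For $j\neq i$ we may assume that the curve $v_j$ crosses the second band $|\det(v_i,v_j)|$ times, always in the same direction. The handle $h_i$ cancels the $1$-handle given by the first band. The handle slides involved do not change the crossings with the second one. The three choices of $i$ give the three pairs $\{a,b\}$.
\end{proof}

\subsection{Third step: constructing the surface}

\begin{lemma}\label{l:upper}
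Let $f$ be of type $(p,q,\delta)$, and let $a$ and $b$ be two of these numbers. Then $e$ is represented by a polyhedral surface of genus $(a-1)(b-1)/2$. If $a=1$, there is a vanishing polyhedron homeomorphic to $S^2$.
\end{lemma}

\begin{proof}
Take $b$ parallel copies of the core of $h$ and $a$ parallel copies of the core of $h'$. Orient them so that the boundaries of the two families cross the $1$-handle $D^1\times D^3$ in opposite directions. Each family gives $ab$ strands $D^1\times\{w\}$, with $w\in\partial D^3$.

\medskip
Label the strands of each family by $\bZ/a\times\bZ/b$. In the first family, $(i,j)$ is the $i$-th passage of the $j$-th disk. In the second, it is the $j$-th passage of the $i$-th disk. Join strands with the same label by bands $D^1\times A_{ij}$, where the $A_{ij}$ are disjoint proper arcs in $D^3$. The disks and the bands form an oriented surface $\Sigma'$ with Euler characteristic $a+b-ab$, whose boundary lies in the boundary of the $0$-handle.

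\medskip
The components of $\partial\Sigma'$ correspond to the orbits of the translation by $(1,1)$ on $\bZ/a\times\bZ/b$. Since $\gcd(a,b)=1$, there is only one. So the union of $\Sigma'$ with the cone over $\partial\Sigma'$ in the $0$-handle is a polyhedral surface of genus $(a-1)(b-1)/2$. Its class has coprime coefficients $b$ and $a$ on the two $2$-handles, so it is $\pm e$.

\medskip
If $a=1$, then $h$ cancels the $1$-handle. So $X_t$ is the $4$-ball with one $2$-handle. It is a regular neighborhood of the union of the core of this handle with the cone over its boundary.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We use the correction term $d(L,\fs)\in\bQ$ of an oriented rational homology $3$-sphere $L$ with a spin$^c$ structure $\fs$, defined in \cite{OS1}, with coefficients in $\bZ/2$. It is additive under connected sums, it changes sign with the orientation, and it is invariant under conjugation of $\fs$. It is zero if $(L,\fs)$ bounds a spin$^c$ rational homology ball. We extend it additively to disjoint unions.

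\medskip
Let $Z$ be a compact oriented smooth $4$-manifold bounded by rational homology spheres, with signature $\sigma(Z)$. For a spin$^c$ structure $\ft$ on $Z$ set:
$$u(Z,\ft):=\tfrac18\big(4d(\partial Z,\ft)-c_1(\ft)^2+\sigma(Z)\big).$$
This number is additive under connected sums and under gluing along boundary components. It changes sign with the orientation, and it is zero for rational homology balls.

\medskip
Suppose that $Z$ has the integral homology of $S^2$, with generator $e$ and $e^2=-n<0$. Then its spin$^c$ structures are indexed by the integers $m=\langle c_1(\ft),e\rangle$ with $m\equiv n \pmod 2$, and we write $u_Z(m)$ for $u(Z,\ft)$. By conjugation, $u_Z(-m)=u_Z(m)$.

\medskip
We will need the following propositions:

\begin{prop}\label{p:a}
For such a $Z$, suppose that $e$ is represented by a polyhedral surface of genus $g$. If $2\leq m$ and $m+4g\leq m'\leq n$, then $u_Z(m)\leq u_Z(m')$.
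\end{prop}

\begin{prop}\label{p:b}
Let $f$ be of type $(p,q,\delta)$. For $i\in\bZ$, let $s(i)$ be the number of triples of positive integers $(\alpha,\beta,\gamma)$ such that:
$$q\alpha+p\beta+\delta\gamma=i,\qquad \gamma\leq p\alpha,\qquad\gamma\leq q\beta.$$
Then $u_{X_t}(2i-\delta)=s(i)+s(\delta-i)$.
\end{prop}

\begin{prop}\label{p:c}
For $f$ as in Theorem \ref{t:cm}, the number $u_{X_t}(m(M))-\lambda(M)$ does not depend on $M$.
\end{prop}

Theorem \ref{t:cm} follows at once from Propositions \ref{p:a} and \ref{p:c}.

\begin{proof}[Proof of Theorem \ref{t:main}]
The upper bound in $(i)$ is given by Lemma \ref{l:upper}. For the lower bound we may assume that $\kappa>0$, so that $\kappa-1$ is a positive integer outside the semigroup. Set $i_0:=p+q+\delta$. Then $s(i_0)=1$, and $s(i)=0$ unless $i-i_0$ lies in the semigroup. So if we set:
$$m:=2i_0-\delta,\qquad m':=m+2(\kappa-1),$$
Proposition \ref{p:b} gives $u_{X_t}(m)=1$ and $u_{X_t}(m')=0$.

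\medskip
Two coprime integers $a$ and $b$ generate a semigroup of conductor $(a-1)(b-1)$. Hence $\kappa\leq(p-1)(q-1)$, and so $m'\leq2pq+\delta\leq n$. Now Proposition \ref{p:a} forces $2(\kappa-1)<4g(f)$, that is, $\kappa\leq2g(f)$. The same formula for the conductor gives the case of equality.

\medskip
If one of $p,q,\delta$ is $1$, Lemma \ref{l:upper} gives a spherical vanishing polyhedron. Otherwise $\kappa>0$, so $g(f)>0$ and there is none. This proves $(ii)$.
\end{proof}

\section{Proof of Propositions \ref{p:a}, \ref{p:b} and \ref{p:c}}\label{s:props}

\subsection{Proof of Proposition \ref{p:a}: removing the singular point}
\ \\

We will reduce to the following statement about smooth surfaces, which is proved in the next section.

\begin{lemma}\label{l:adj}
Let $W$ be a compact connected oriented smooth $4$-manifold bounded by rational homology spheres, with $b_1(W)=0$ and $b_2^+(W)=1$. Let $\Sigma\subset W$ be a smooth closed connected oriented surface of genus $g$ with $\Sigma^2=2g+1$. If $\langle c_1(\ft),\Sigma\rangle=\pm1$, then $u(W,\ft)\geq0$.
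\end{lemma}

A polyhedral surface is locally flat outside finitely many points, and these can be gathered along an arc. So we may assume that the given surface in $Z$ is smooth except at one point, where it is the cone over a knot $K$.

\medskip
For $\nu>0$, let $Z_\nu$ be the $4$-ball with a $2$-handle attached along $K$ with framing $-\nu$. Its second homology is generated by a polyhedral sphere whose only singular point is the cone over $K$. By the formula of Ni and Wu (Proposition 1.6 of \cite{NW}; see also section 2 of \cite{LL}), applied to the mirror of $K$, there is a non-increasing sequence $V_0\geq V_1\geq\cdots$, independent of $\nu$, such that:
\begin{equation}\label{e:nw}
u_{Z_\nu}(k)=V_{(\nu-k)/2}\qquad\text{for }0\leq k\leq\nu,\quad k\equiv\nu\!\!\pmod 2.
\end{equation}

Form the connected sum $Z\#(-Z_\nu)$ by removing small balls around the two singular points and identifying the two copies of $(S^3,K)$. The two surfaces glue to a smooth surface $\Sigma$ of genus $g$. Its class is the difference of the two generators, so $\Sigma^2=\nu-n$.

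\medskip
First take $\nu=n+2g+1$, with the spin$^c$ structures of index $m'$ on $Z$ and $m'+1$ on $Z_\nu$. Lemma \ref{l:adj} and \eqref{e:nw} give:
$$u_Z(m')\geq u_{Z_\nu}(m'+1)=V_{(n-m')/2+g}.$$
Next take $\nu=n-2g-1$, so that $\nu\geq m-1>0$, with the indices $m$ on $Z$ and $m-1$ on $Z_\nu$. This time Lemma \ref{l:adj} applies to the connected sum with the opposite orientation, and it gives:
$$u_Z(m)\leq u_{Z_\nu}(m-1)=V_{(n-m)/2-g}.$$
Since $m+4g\leq m'$, we have $(n-m')/2+g\leq(n-m)/2-g$. Hence $u_Z(m)\leq u_Z(m')$. \qed

\subsection{Proof of Proposition \ref{p:b}: counting monomials}
\ \\

A line bundle $\cL$ on a smooth complex surface defines a spin$^c$ structure $\ft_\cL$, the twist of the canonical one by $\cL$. It has $c_1(\ft_\cL)=2c_1(\cL)-c_1(\omega)$.

\medskip
Let $\pi:R\to S$ be a good resolution of a rational (or smooth) surface germ, which we regard as a compact $4$-manifold. For a line bundle $\cL$ on $R$ set:
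$$\e(\cL):=\operatorname{length}\big((\pi_*\cL)^{**}/\pi_*\cL\big)+\operatorname{length}R^1\pi_*\cL.$$
We use two known facts:
\begin{itemize}
\item[$(a)$] If $M$ is reflexive of rank one on $S$, then $\tilde M:=\pi^*M/\text{torsion}$ is a line bundle with $\pi_*\tilde M=M$ and $R^1\pi_*\tilde M=0$ (see \cite{Es}).
\item[$(b)$] One has $4d(\partial R,\fs)=b_2(R)+\max c_1(\ft)^2$, where $\ft$ runs over the extensions of $\fs$ to $R$ (see \cite{OS2} for cyclic quotients and \cite{Ne} for all rational singularities).
\end{itemize}
The next lemma restates $(b)$ in terms of sheaves.

\begin{lemma}\label{l:rr}
One has $u(R,\ft_\cL)=\e(\cL)$.
\end{lemma}

\begin{proof}
For an irreducible exceptional curve $E$, the exact sequence $0\to\cL\to\cL(E)\to\cL(E)|_E\to0$ and the adjunction formula give:
$$\e(\cL)-\e(\cL(E))=\cL\cdot E+E^2+1=\tfrac18\big(c_1(\ft_{\cL(E)})^2-c_1(\ft_\cL)^2\big).$$
So $c_1(\ft_\cL)^2+8\e(\cL)$ does not change when $\cL$ is twisted by an exceptional divisor. These twists give all the extensions of $\ft_\cL|_{\partial R}$. By $(a)$, one of them has $\e=0$. So the maximum in $(b)$ is $c_1(\ft_\cL)^2+8\e(\cL)$, and the lemma follows because $\sigma(R)=-b_2(R)$.
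\end{proof}

Now let $Y$ be the toric surface of section \ref{s:smooth}. By \eqref{e:fan}, it is the quotient of $(\bC^2\setminus\{0\})\times\bC$ by $\bC^*$, where the coordinates $x,y,z$ have weights $q^2,p^2,-n$. The curve $C$ is given by $z=0$. Let $\cO(k)$ be the reflexive sheaf of functions of weight $k$. Then $\cO(C)=\cO(-n)$ and $\omega_Y=\cO(\delta pq)$.

\medskip
Let $Y^\circ$ be the $4$-manifold obtained from the preimage of a small ball of $X_0$ by removing conic neighborhoods of the two torus-fixed points. It is homotopy equivalent to the quotient of the complement of the three coordinate axes in $\bC^3$. This complement is $2$-connected, and the action on it is free because the weights are pairwise coprime. So $H^2(Y^\circ;\bZ)$ is freely generated by $c_1(\cO(1))$, and the spin$^c$ structures on $Y^\circ$ are the $\ft_k:=\ft_{\cO(k)}$. From the value of $C^2$ we get:
$$c_1(\ft_k)^2=-\frac{(2k-\delta pq)^2}{p^2q^2n}.$$

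Note that $n\equiv\delta\pmod 2$. So $X_t$ has a spin$^c$ structure of index $2i-\delta$, and it restricts to some $\ft_k$ on $Y^\circ$. Since $X_t$ is the union of $Y^\circ$ and two rational homology balls, we have:
$$u_{X_t}(2i-\delta)=u(Y^\circ,\ft_k)\qquad\text{and}\qquad c_1(\ft_k)^2=-(2i-\delta)^2/n.$$
The second equality shows that $\{k,\ \delta pq-k\}=\{pqi,\ pq(\delta-i)\}$.

\medskip
Let $R\to Y$ be the minimal resolution, and let $\cL$ be the pull-back of $\cO(k)$ modulo torsion. By $(a)$ and Lemma \ref{l:rr}, the two pieces of $R\setminus Y^\circ$ have $u=0$. Applying Lemma \ref{l:rr} to $R\to X_0$ and using $(a)$ again, we get:
$$u(Y^\circ,\ft_k)=\e(\cL)=\dim\frac{H^0(Y\setminus C,\cO(k))}{H^0(Y,\cO(k))}+\dim H^1(Y,\cO(k)).$$
The first space has as a basis the monomials $x^jy^lz^{-\gamma}$ of weight $k$, where $j,l\geq0$ and $\gamma\geq1$. The second one has as a basis the monomials $x^{-j-1}y^{-l-1}z^{\gamma-1}$ of weight $k$, with the same conditions on $j,l,\gamma$. So the two dimensions count the solutions of $q^2j+p^2l+n\gamma=k$ and of $q^2j+p^2l+n\gamma=\delta pq-k$, respectively.

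\medskip
Finally, the equation $q^2j+p^2l+n\gamma=pqi$ can be written as:
$$q^2(j+\gamma)+p^2(l+\gamma)+\delta pq\gamma=pqi.$$
It forces $j+\gamma=p\alpha$ and $l+\gamma=q\beta$ for positive integers $\alpha$ and $\beta$, and then it becomes $q\alpha+p\beta+\delta\gamma=i$. So it has $s(i)$ solutions. The same holds with $\delta-i$ in place of $i$. \qed

\subsection{Proof of Proposition \ref{p:c}: comparing with a resolution}
\ \\

This is a Riemann--Roch computation of the kind used in \cite{LW}. Choose a projective resolution $\pi:\tilde X\to X$, which is an isomorphism outside the origin, such that $\cL:=\pi^*M/\text{torsion}$ is invertible and the strict transform $R$ of $X_0$ is a good resolution. One resolution can be used for any two given modules, so it is enough to work modulo constants that depend only on $\pi$. We write $\doteq$ for equality modulo such constants.

\medskip
Write the divisor of $f\circ\pi$ as $R+E$, where $E$ is compact, and set $\chi:=\chi(\cL(-R)|_E)$. The cone of $M\to R\pi_*\cL$ has cohomology of finite length. Hence the cone of $M/fM\to R\pi_*(\cL|_{R+E})$ has Euler characteristic zero. By the exact sequence:
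$$0\to\cL(-R)|_E\to\cL|_{R+E}\to\cL|_R\to0,$$
the cone of $M/fM\to R\pi_*(\cL|_R)$ has Euler characteristic $-\chi$. By the definitions of $\lambda$ and $\e$, this Euler characteristic is also $\lambda(M)-\e(\cL|_R)$. So Lemma \ref{l:rr} gives:
\begin{equation}\label{e:lambda}
\lambda(M)=u(R,\ft_\cL)-\chi.
\end{equation}

Set $D:=c_1(\cL)$ and $A:=K_{\tilde X}-E$. Since $R+E$ is principal, $A$ restricts to the canonical class on both $X_t$ and $R$, and the Riemann--Roch theorem on $E$ gives:
$$\chi\doteq\tfrac12D\cdot(D-A)\cdot E\doteq\tfrac18(2D-A)^2\cdot E.$$
The boundaries of $X_t$ and $R$ are identified, together with their spin$^c$ structures, by the trivial family of boundaries over the disk. They are rational homology spheres, and $X_t$ is homologous to $R+E$ relative to that family. Therefore:
$$\big((2D-A)|_{X_t}\big)^2=\big((2D-A)|_R\big)^2+(2D-A)^2\cdot E.$$
It follows that $u(X_t,\ft_\cL)\doteq u(R,\ft_\cL)-\chi$. The left-hand side is $u_{X_t}(m(M))$, and by \eqref{e:lambda} the right-hand side is $\lambda(M)$. \qed

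\section{Proof of Lemma \ref{l:adj}: removing the surface}\label{s:adj}

We follow the proof of the Thom conjecture in section 9 of \cite{OS1}. For a $3$-manifold $L$ with standard $HF^\infty$ and a torsion spin$^c$ structure there is a bottom correction term $d_b$. It agrees with $d$ for rational homology spheres and it is additive under connected sums (see \cite{LR}). We use the following results:
\begin{itemize}
\item[$(a)$] (Theorem 9.15 of \cite{OS1}) If such an $L$ bounds a negative semi-definite $4$-manifold $W'$ with $b_1(W')=0$, and if $\ft$ is a spin$^c$ structure on $W'$ that is torsion on $L$, then:
$$c_1(\ft)^2+b_2^-(W')\leq4d_b(L,\ft)+2b_1(L).$$
\item[$(b)$] (Lemma 9.17 of \cite{OS1}) Let $L_0$ be the boundary of the disk bundle with Euler number $-r<0$ over a surface of genus $g$, where $r\geq2g$. Let $\fs$ be the restriction of a spin$^c$ structure whose first Chern class takes the value $\pm(r-2g)$ on the zero section. Then:
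$$4d_b(L_0,\fs)=1-r-4g^2/r.$$
\end{itemize}
The manifold $L_0$ has standard $HF^\infty$ because its triple cup product vanishes (see \cite{Li}).

\medskip
Set $r:=2g+1$. Let $W'$ be obtained from $W$ by removing a tubular neighborhood of $\Sigma$, and then neighborhoods of arcs joining the boundary components. So $\partial W'$ is the connected sum of $L_0$ and the components of $\partial W$, and $b_1(\partial W')=2g$.

\medskip
The meridian of $\Sigma$ is torsion in homology because $r\neq0$, so $b_1(W')=0$. Since $b_2^+(W)=1$ and $\Sigma^2>0$, the manifold $W'$ is negative semi-definite. By additivity:
$$b_2^-(W')=1-\sigma(W),\qquad c_1(\ft|_{W'})^2=c_1(\ft)^2-\frac1r.$$
So $(a)$ and $(b)$ give:
$$c_1(\ft)^2-\frac1r+1-\sigma(W)\leq4d(\partial W,\ft)+1-r-\frac{4g^2}r+4g=4d(\partial W,\ft)+1-\frac1r,$$
where we used that $r-2g=1$. This is the inequality $u(W,\ft)\geq0$. \qed

\end{document}
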